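\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Simple Linear-Time Algorithm for Diameter-Optimally Augmenting Paths in a Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a path whose $n$ vertices are points of a metric space, we want to insert one edge that makes the diameter as small as possible. Wang solved this problem in $O(n\log n)$ time by combining a decision algorithm, range-minima queries, and the matrix searching technique of Frederickson and Johnson. We give a short, self-contained solution that needs none of these and takes $O(n)$ time.
\end{abstract}

\section{Introduction}

The \emph{diameter-optimally augmenting path problem} (DOAP) asks where a single shortcut should be attached to a path in order to minimize its diameter.

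Formally, the input is a path $P$ with vertices $v_1,\ldots,v_n$, in this order, together with distances $|v_iv_j|$ that can be looked up in constant time. The distances are non-negative and symmetric, vanish for $i=j$, and satisfy the triangle inequality. An edge joining $v_i$ and $v_j$ has length $|v_iv_j|$, whether or not it belongs to $P$. For $i\le j$, let $G(i,j)$ be $P$ with such an edge inserted, and let $D(i,j)$ be its diameter, that is, the largest shortest-path distance between two of its vertices. The task is to find a pair that attains
\[
\lambda^*=\min_{1\le i\le j\le n}D(i,j).
\]
As usual, arithmetic operations and comparisons on lengths take constant time.

Gro{\ss}e et al.~\cite{Grosse} solved DOAP in $O(n\log^3 n)$ time, and Wang~\cite{Wang} lowered this to $O(n\log n)$, which is the best bound we know of. We prove Wang's theorem by a much shorter argument, and the resulting deterministic algorithm runs in $O(n)$ time.

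\subsection{Related Work}

The earlier solutions are built around the \emph{decision problem} of testing whether $\lambda^*\le\lambda$ for a given $\lambda$. Gro{\ss}e et al.~\cite{Grosse} apply parametric search to it. Wang~\cite{Wang} solves it in linear time with a range-minima data structure. He then runs four sorted-matrix searches~\cite{FJ} and narrows down the remaining candidates for $\lambda^*$ in several stages. Bil\`o~\cite{Bilo} extends the $O(n\log n)$ bound to trees. He also combines a decision algorithm with a reduction of the search space, and evaluates the remaining candidates with an upper envelope of lines.

Linear-time algorithms are known for some variants, such as minimizing the continuous diameter of a path in the plane~\cite{DeCarufel} and minimizing the radius~\cite{JW,WZ}. For the insertion of several edges, see~\cite{BGLP}.

\subsection{Our Approaches}

We write $D(i,j)$ as the maximum of four terms of the form
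\[
\max_{z\in Z}\ \min\{z,\;T(i,j)-z\},
\]
where $T$ is monotone in both indices and $Z$ is a set of distances along $P$ that does not depend on $(i,j)$. A maximum of four monotone functions can be minimized with $O(n)$ evaluations. The obstacle is that our terms are expensive to evaluate, as one of the sets $Z$ can have quadratic size.

We therefore never evaluate them. Given an upper bound $\mu$ on $\lambda^*$, we keep only the two neighbors of $\mu$ in each set $Z$. With the inequality $\min\{z,t-z\}\le t/2$, they yield an overestimate of $D$ that can be evaluated in constant time. Its minimum becomes the new $\mu$. The key fact is that each such round either finds $\lambda^*$ or moves $\mu$ below the successor of $\lambda^*$ in one more of the four sets. Hence five rounds suffice.

Several ingredients come from earlier work. Splitting the diameter into four monotone parts is due to Gro{\ss}e et al.~\cite{Grosse}, as is comparing the cycle length with path distances just above a threshold. Bil\`o's decision algorithm~\cite{Bilo} makes this comparison against a single global value. Our form of the split comes from expanding two absolute values into four linear expressions, a device familiar from solutions to the olympiad task \emph{Shortcut}~\cite{IOI}. The recursion in Section~\ref{sec:minmax} adapts the divide-and-conquer version of saddleback search~\cite{Bird}; see~\cite{DL} for related searches in unimodal matrices. What is new, to our knowledge, is the five-round iteration and the linear bound. No result of these works is assumed below.

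Section~\ref{sec:pre} derives the formula for $D$. Section~\ref{sec:minmax} shows how to minimize a maximum of monotone functions, and Section~\ref{sec:opt} solves DOAP.

\section{Preliminaries}\label{sec:pre}

Let $x_k$ be the length of the subpath of $P$ from $v_1$ to $v_k$, and let $L=x_n$. Thus $0=x_1\le\cdots\le x_n=L$, and all these values can be computed in $O(n)$ time. Inserting an edge increases no distance, so $D(i,j)\le L$.

\begin{observation}\label{obs:D}
For $i\le j$,
\begin{equation}\label{eq:D}
D(i,j)=\max_{1\le k\le l\le n}\ \min\bigl\{x_l-x_k,\ |x_i-x_k|+|v_iv_j|+|x_j-x_l|\bigr\}.
\end{equation}
For $i>j$, the right-hand side equals $L$.
\end{observation}
\begin{proof}
Whenever $a\ge b$, we have
\[
|x_a-x_k|+|v_av_b|+|x_b-x_l|\ \ge\ (x_a-x_k)+(x_l-x_b)\ \ge\ x_l-x_k .
\]
For $i\le j$, taking $(a,b)=(j,i)$ shows that a route from $v_k$ to $v_l$ gains nothing by crossing the new edge from $v_j$ to $v_i$. The two remaining options are to stay on $P$ or to cross from $v_i$ to $v_j$, which gives~\eqref{eq:D}. For $i>j$, taking $(a,b)=(i,j)$ shows that every minimum in~\eqref{eq:D} equals $x_l-x_k$.
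\end{proof}

We use~\eqref{eq:D} to define $D(i,j)$ for $i>j$ as well. Then $\lambda^*$ is the minimum of the whole $n\times n$ matrix $D$. Define four matrices and four sets by
\begin{align*}
T_1(i,j)&=|v_iv_j|-x_i+x_j, & Z_1&=\{x_l-x_k \mid 1\le k\le l\le n\},\\
T_2(i,j)&=|v_iv_j|+x_i+x_j, & Z_2&=\{x_l \mid 1\le l\le n\},\\
T_3(i,j)&=|v_iv_j|-x_i-x_j+2L, & Z_3&=\{L-x_k \mid 1\le k\le n\},\\
T_4(i,j)&=|v_iv_j|+x_i-x_j+2L, & Z_4&=\{L\}.
\end{align*}
For $i<j$, $T_1(i,j)$ is the length of the cycle of $G(i,j)$, and $T_2,T_3,T_4$ add a round trip from the cycle to $v_1$, to $v_n$, and to both. Throughout, $r$ ranges over $\{1,2,3,4\}$.

\begin{lemma}\label{lem:split}
For all $i$ and $j$, \ $\displaystyle D(i,j)=\max_r\ \max_{z\in Z_r}\ \min\{z,\,T_r(i,j)-z\}$.
\end{lemma}
\begin{proof}
The second argument of the minimum in~\eqref{eq:D} is the largest of
\begin{align*}
R_1&=|v_iv_j|+(x_k-x_i)+(x_j-x_l), & R_2&=|v_iv_j|+(x_i-x_k)+(x_j-x_l),\\
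R_3&=|v_iv_j|+(x_k-x_i)+(x_l-x_j), & R_4&=|v_iv_j|+(x_i-x_k)+(x_l-x_j).
\end{align*}
Hence $D(i,j)=\max_r\max_{k\le l}\min\{x_l-x_k,R_r\}$. For $r\in\{2,4\}$ we may fix $k=1$, because doing so decreases neither $x_l-x_k$ nor $R_r$. For the same reason we may fix $l=n$ for $r\in\{3,4\}$. After this, $z=x_l-x_k$ ranges over $Z_r$, and $R_r=T_r(i,j)-z$.
\end{proof}

Call a matrix \emph{sorted} if its rows are all non-decreasing or all non-increasing, and its columns are all non-decreasing or all non-increasing. The two directions need not agree.

\begin{observation}\label{obs:sorted}
Each $T_r$ is sorted, in the directions given by the signs of $x_i$ and $x_j$ in its definition.
\end{observation}
\begin{proof}
By the triangle inequality, replacing $i$ by $i+1$ changes $|v_iv_j|$ by at most $|v_iv_{i+1}|=x_{i+1}-x_i$ in absolute value. This cannot outweigh the change in the term $\pm x_i$. The same holds for $j$.
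\end{proof}

\section{The Min-Max Problem}\label{sec:minmax}

This section provides the one subroutine of the algorithm.

\begin{lemma}\label{lem:minmax}
Let $M_1,\ldots,M_4$ be sorted $n\times n$ matrices with known directions, whose entries can each be computed in $O(1)$ time. Then a pair $(i,j)$ minimizing $M(i,j)=\max_r M_r(i,j)$ can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
To \emph{probe} a cell $(i,j)$ is to compute $M(i,j)$ and choose an $r$ with $M_r(i,j)=M(i,j)$. Consider the closed quadrant with corner $(i,j)$ that extends left or right, and up or down, in the directions in which $M_r$ does not decrease. Each of its cells $(i',j')$ satisfies
\[
M(i',j')\ \ge\ M_r(i',j')\ \ge\ M_r(i,j)\ =\ M(i,j).
\]
We say that the probe \emph{covers} this quadrant, and we call it a \emph{left} or \emph{right} probe accordingly. Once all cells are covered, the best probed cell minimizes $M$.

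We cover a nonempty rectangle with row interval $I$ and column interval $J=[j_1,j_2]$ recursively, starting with the whole matrix. Let $i$ be a middle row of $I$, and run a binary search in that row. Begin with $a=j_1-1$ and $b=j_2+1$. While $b>a+1$, probe $(i,j)$ for $j=\lfloor(a+b)/2\rfloor$, and set $a=j$ after a left probe and $b=j$ after a right probe. At the end, $J$ is split into $J'=[j_1,a]$ and $J''=[b,j_2]$.

If $J'$ is nonempty, then $(i,a)$ was a left probe. In the columns of $J'$, it covers row $i$ and all rows on one side of $i$. What it leaves of $I\times J'$ is therefore a rectangle with at most $|I|/2$ rows. Likewise, if $J''$ is nonempty, the right probe $(i,b)$ leaves a rectangle of $I\times J''$ with at most $|I|/2$ rows. We recurse on those of the two rectangles that are nonempty.

Apart from recursion, a call takes $O(1+\log|J|)=O(\sqrt{|J|})$ time. At depth $d$ there are at most $2^d$ calls, and their column intervals are disjoint. By the Cauchy--Schwarz inequality, they take $O(\sqrt{2^dn})$ time together. Summing this geometric series over $d\le\log_2 n$ gives $O(n)$.
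\end{proof}

For Wang's $O(n\log n)$ bound even the recursion is unnecessary: running the binary search once in every row already covers all cells.

\section{The Optimization Problem}\label{sec:opt}

We first turn any upper bound on $\lambda^*$ into an overestimate of $D$ to which Lemma~\ref{lem:minmax} applies. We then show that repeating this step reaches $\lambda^*$. We use the conventions $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

\subsection{Computing a New Upper Bound}

Given $\mu\ge\lambda^*$, let
\[
p_r=\max\{z\in Z_r\mid z\le\mu\}\qquad\text{and}\qquad q_r=\min\{z\in Z_r\mid z>\mu\}
\]
be the neighbors of $\mu$ in $Z_r$. Define
\[
h_r(t)=\max\bigl\{\min\{p_r,\,t/2\},\ t-q_r\bigr\}\qquad\text{and}\qquad D_\mu(i,j)=\max_r\,h_r\bigl(T_r(i,j)\bigr).
\]

\begin{observation}\label{obs:upper}
$D(i,j)\le D_\mu(i,j)$ for all $i$ and $j$.
\end{observation}
\begin{proof}
Let $z\in Z_r$ and let $t$ be any real number. If $z\le\mu$, then $\min\{z,t-z\}\le\min\{p_r,t/2\}$. If $z>\mu$, then $\min\{z,t-z\}\le t-q_r$. Now apply Lemma~\ref{lem:split}.
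\end{proof}

\begin{lemma}\label{lem:round}
Given $\mu\ge\lambda^*$, the minimum of $D_\mu$ and a pair attaining it can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
For $r\ge2$, we find $p_r$ and $q_r$ by scanning $Z_r$. For $r=1$, let $g_k$ be the largest $l\in[k,n]$ with $x_l-x_k\le\mu$. Since $g_1\le\cdots\le g_n$, one sweep with two pointers finds all $g_k$. Then $p_1$ is the largest of the values $x_{g_k}-x_k$, and $q_1$ is the smallest of the values $x_{g_k+1}-x_k$ with $g_k<n$.

Each $h_r(T_r(i,j))$ can now be computed in $O(1)$ time. As $h_r$ is non-decreasing, these values form a sorted matrix by Observation~\ref{obs:sorted}. Hence Lemma~\ref{lem:minmax} applies.
\end{proof}

\subsection{Computing $\lambda^*$}

For the analysis only, let $s_r=\min\{z\in Z_r\mid z>\lambda^*\}$, and let $S(\mu)$ be the set of those values among $s_1,\ldots,s_4$ that are at most $\mu$.

\begin{lemma}\label{lem:progress}
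Let $\mu\ge\lambda^*$, and let $\mu'$ be the minimum of $D_\mu$. If $S(\mu)$ is empty, then $\mu'=\lambda^*$. Otherwise, $\lambda^*\le\mu'<\max S(\mu)$.
\end{lemma}
\begin{proof}
Observation~\ref{obs:upper} gives $\mu'\ge\lambda^*$. Let $(i^*,j^*)$ be an optimal pair, fix $r$, and put $t=T_r(i^*,j^*)$. By Lemma~\ref{lem:split}, $\min\{z,t-z\}\le\lambda^*$ for all $z\in Z_r$, and so
\begin{equation}\label{eq:far}
t-z\le\lambda^*\qquad\text{for every $z\in Z_r$ with $z>\lambda^*$.}
\end{equation}
In particular $t-q_r\le\lambda^*$, which is also true if $q_r=+\infty$. There are two cases.
\begin{itemize}
\item If $s_r>\mu$, then $Z_r$ has no element in $(\lambda^*,\mu]$. Hence $p_r\le\lambda^*$, and $h_r(t)\le\lambda^*$.
\item If $s_r\le\mu$, then~\eqref{eq:far} gives $t\le\lambda^*+s_r<2s_r$. Hence $h_r(t)\le\max\{t/2,\lambda^*\}<s_r$.
\end{itemize}
Take the maximum over $r$, recalling that every $s_r$ exceeds $\lambda^*$. We get $D_\mu(i^*,j^*)\le\lambda^*$ if $S(\mu)$ is empty, and $D_\mu(i^*,j^*)<\max S(\mu)$ otherwise. Since $\mu'\le D_\mu(i^*,j^*)$, the proof is complete.
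\end{proof}

The complete algorithm appears in the proof of our main result.

\begin{theorem}\label{thm:main}
The value $\lambda^*$ and an optimal edge for DOAP can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Compute $x_1,\ldots,x_n$ and set $\mu_0=L\ge\lambda^*$. For $m=1,\ldots,5$, let $\mu_m$ be the minimum of $D_{\mu_{m-1}}$. Output $\mu_5$ and the pair $(i,j)$ that attains it in the last round. Every $\mu_m$ is at least $\lambda^*$ by Lemma~\ref{lem:progress}, so Lemma~\ref{lem:round} performs each round in $O(n)$ time.

By Lemma~\ref{lem:progress}, if $S(\mu_{m-1})$ is nonempty, then $S(\mu_m)$ is a proper subset of it. If $S(\mu_{m-1})$ is empty, then $\mu_m=\lambda^*$, and $S(\mu_m)$ is empty too. As $|S(\mu_0)|\le4$, the set $S(\mu_4)$ is empty, and therefore $\mu_5=\lambda^*$.

By Observation~\ref{obs:upper}, the output pair satisfies $D(i,j)\le D_{\mu_4}(i,j)=\lambda^*$. If $i\le j$, this says that the edge joining $v_i$ and $v_j$ is optimal. If $i>j$, then $\lambda^*=L$ by Observation~\ref{obs:D}, and every edge is optimal.
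\end{proof}

Comparing a given $\lambda$ with $\lambda^*$ also solves the decision problem in $O(n)$ time, so Theorem~\ref{thm:main} implies both theorems of~\cite{Wang}.

\end{document}
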